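# Light-Like Billiards in the Minkowski Plane and a Converse of the Poncelet Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study light-like billiards within an oval as the Minkowski metric of the plane varies. We show that if all light-like trajectories are 4-periodic for infinitely many pairs of null directions, then the oval is an ellipse. This proves a 2007 conjecture of Genin, Khesin and Tabachnikov, previously known for centrally symmetric ovals. We also prove Tabachnikov's projective counterpart of the conjecture, in the stronger one-line form that he suggested. As a consequence, every non-elliptic oval tank has internal wave attractors for all but finitely many directions of gravity.

## 1. Introduction

A light-like billiard trajectory in the Minkowski plane follows the two null directions and switches between them at each impact with the boundary [KT]. The resulting circle map also governs the Dirichlet problem for the wave equation [J] and the focusing of internal waves in a stratified fluid [ML, DWZ].

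Within a conic, such billiards satisfy a Poncelet theorem [DR]. Related billiards appear in the work of Gasiorek and Radnović [GR] on the hyperboloid of one sheet. They pass to a projective model and show that the billiard is a shift on an elliptic curve. Closure of light-like trajectories is then a single Cayley-type condition on the parameters, with no reference to the initial point. We consider a converse question in the plane. If the billiard within an unknown oval is a shift for every metric, then its porisms come in continuous families, and we may differentiate along such a family.

Genin, Khesin and Tabachnikov [GKT, Conjecture 7.1] conjectured that an oval whose light-like billiard is conjugate to a rotation for every pair of null directions is an ellipse. The centrally symmetric case is proved in [GKT, T]. Tabachnikov [T] restated the conjecture as open and reached its conclusion under a stronger hypothesis, in which the line at infinity also varies. He added a second conjecture, for lines that cross the oval. We prove both conjectures. They are analogues of the Birkhoff conjecture, whose near-boundary form was recently announced in [O]. That work concerns a different map and is not used here.

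Section 2 introduces the circle maps and states the conjectures. In Section 3 we show that a family of 4-periodic porisms gives a linear wave system with one quadratic constraint. Section 4 solves this system and proves that a non-elliptic oval has only finitely many such porisms (Theorem 4.3), which implies the first conjecture. Section 5 proves the second conjecture (Theorem 5.1) and treats tangent lines. Finally, Section 6 contains applications to internal waves and covariograms, and examples showing that Theorem 4.3 is sharp.

## 2. Light-Like Billiards and Poncelet Pairs

An *oval* $\gamma$ is a simple closed $C^\infty$ plane curve of positive curvature. In the projective model of the hyperboloid of one sheet, the light-like lines are the tangents of a fixed conic. In the Minkowski plane they form two pencils, centred on the line at infinity. We keep the oval fixed and move these pencils.

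**Definition 2.1.** For a point $P\notin\gamma$ of the projective plane, let $\sigma_P$ be the involution of $\gamma$ that exchanges the ends of each chord whose line passes through $P$. The *light-like billiard map* is
$$T_{P,Q}=\sigma_P\circ\sigma_Q,\qquad P\ne Q.$$
Points at infinity are called *directions* and are denoted by $u,v$.

If $\gamma$ is a conic, projection from one of its points turns every $\sigma_P$ into a projective involution of $\mathbf{RP}^1$. In particular, for an ellipse each $T_{u,v}$ is conjugate to a rotation.

**Conjecture 2.2** ([GKT]). *If $T_{u,v}$ is conjugate to a rotation for all pairs of directions, then $\gamma$ is an ellipse.*

**Conjecture 2.3** ([T]). *Suppose that $T_{P,Q}$ is smoothly conjugate to a projective transformation whenever the line $PQ$ crosses $\gamma$ and the points $P,Q$ are both inside or both outside $\gamma$. Then $\gamma$ is an ellipse.*

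For the first conjecture we only need the shortest closed trajectories.

**Definition 2.4.** Two distinct directions $u,v$ form a *Poncelet pair* if $T_{u,v}^2=\mathrm{id}$. Equivalently, $\sigma_u$ and $\sigma_v$ commute, so that all light-like trajectories close after four reflections.

Among the chords of direction $u$, the longest is the only one with parallel tangents at its ends. Denote the direction of these tangents by $u^*$. The next observation is from [GKT, T].

**Proposition 2.5.**

(i) *If $u,v$ form a Poncelet pair, then $v=u^*$.*

(ii) *If $T_{u,u^*}$ is topologically conjugate to a rotation, then $u,u^*$ form a Poncelet pair.*

*Proof.* In (i), $\sigma_u$ permutes the two fixed points of $\sigma_v$ and fixes neither. They are therefore the ends of a chord of direction $u$, and the tangents there have direction $v$. In (ii), $T_{u,u^*}$ exchanges the ends of the longest chord. A rotation with an orbit of period two is an involution. ∎

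## 3. Inscribed Parallelograms

Write $[\cdot,\cdot]$ for the determinant of two vectors. Parametrize $\gamma$ by the angle $s$ of its tangent, and let
$$e=\tfrac12\big(\gamma(s)-\gamma(s+\pi)\big).$$
This vector is half of a longest chord. It traces an oval symmetric about the origin, whose radius of curvature is the mean of those of $\gamma$ at $s$ and $s+\pi$. Reparametrize it by $t$ so that $[e,\dot e]=1$. Then
$$\ddot e=-k(t)\,e,\qquad k>0. \tag{3.1}$$
If $e(t)$ has direction $u$, then $\dot e(t)$ has direction $u^*$.

For $0<a<1$, exactly two chords of $\gamma$ are translates of the vector $2ae(t)$. They are opposite sides of an inscribed parallelogram with vertices
$$V_{\varepsilon\delta}=m+\varepsilon ae+\delta Y,\qquad Y=b\dot e+ce,\qquad \varepsilon,\delta=\pm1. \tag{3.2}$$
Here the centre $m$ and the numbers $b>0$ and $c$ are functions of $(a,t)$. Using subscripts for partial derivatives, define $p,w,\lambda$ by
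$$m_a=p\,e+b_aw\,\dot e,\qquad \lambda=-\frac{bb_a}{a}.$$

**Lemma 3.1.**

(i) *These functions are smooth for $0<a<1$, where $b_a<0$ and $|w|<1$. Moreover, $b\to0$ as $a\to1$.*

(ii) *They extend smoothly to $-1<a<1$, with $p$ odd in $a$, the others even, and $b,\lambda>0$.*

(iii) *If the directions of $e(t)$ and $\dot e(t)$ form a Poncelet pair, then $c(a,t)=0$ for all $a$.*

*Proof.* The length of a chord parallel to $e$ is a strictly concave function of its $\dot e$-coordinate, with one critical point. Hence the two chords depend smoothly on $(a,t)$, and as $a$ grows they approach the longest chord from opposite sides with nonzero speeds. Their velocities in that coordinate are $b_a(w+1)<0$ and $b_a(w-1)>0$. This proves (i).

Near a point whose tangent is parallel to $e(t)$, write $\gamma(s+h)-\gamma(s-h)=2hZ(s,h)$, where $Z$ is smooth and even in $h$. Since the curvature is positive, the equation $[Z,e(t)]=0$ determines $s$ as a smooth function of $(h,t)$, even in $h$. The equation $hZ=ae$ then makes $a$ an odd function of $h$ with nonzero derivative. So the midpoints $m\pm Y$ are smooth and even in $a$.

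The distance of each chord from the nearby parallel tangent is comparable to $a^2$, which gives $b_{aa}(0,t)<0$. Also $2b(0,t)$ is the width of $\gamma$ in the $\dot e$-coordinate. Statement (ii) follows.

If $\sigma_u$ and $\sigma_v$ commute, then $\sigma_v$ carries the ends of a chord of direction $u$ to the ends of another chord of that direction. The second chord is thus a translate of the first along $v$. The two are distinct unless the first is the longest. Hence $Y$ is parallel to $\dot e$, which is (iii). ∎

Suppose now that $\gamma$ has infinitely many Poncelet pairs. By Proposition 2.5(i) and compactness, the corresponding values of $t$ have an accumulation point $t_0$.

**Definition 3.2.** For smooth functions of $(a,t)$, we write $f\approx g$ if $f-g$ and all its derivatives vanish along $t=t_0$.

Such relations may be differentiated and multiplied by smooth functions. Lemma 3.1(iii) and Rolle's theorem give $c\approx0$.

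**Proposition 3.3.** *We have $b_t\approx0$ and*
$$b\,p_t\approx k\,(b^2w)_a, \tag{3.3}$$
$$a\,b_a\,w_t\approx-(a^2p)_a, \tag{3.4}$$
$$1-p^2\approx k\lambda\,(1-w^2). \tag{3.5}$$

*Proof.* By parity and continuity it suffices to take $0<a<1$. Write $m_t=\xi e+\eta\dot e$. From (3.1), (3.2) and $c\approx 0$,
$$\partial_aV_{\varepsilon\delta}\approx(p+\varepsilon)\,e+b_a(w+\delta)\,\dot e,\qquad
\partial_tV_{\varepsilon\delta}\approx(\xi-\delta kb)\,e+(\eta+\varepsilon a+\delta b_t)\,\dot e.$$
Both derivatives are tangent to $\gamma$ at the same point. Therefore, for all four choices of signs,
$$(p+\varepsilon)(\eta+\varepsilon a+\delta b_t)-b_a(w+\delta)(\xi-\delta kb)\approx0.$$
The coefficients of $\varepsilon\delta$, $\varepsilon$ and $\delta$ give, in turn,
$$b_t\approx0,\qquad \eta\approx-ap,\qquad \xi\approx kbw.$$
The remaining term gives $a(1-p^2)+kbb_a(1-w^2)\approx0$, which is (3.5).

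The two components of $m_{at}=m_{ta}$ are
$$p_t-kb_aw=\xi_a,\qquad p+(b_aw)_t=\eta_a.$$
Substituting $\xi$ and $\eta$ yields (3.3) and (3.4). ∎

## 4. Four-Periodic Trajectories and Rigidity

We keep the assumption and notation of Proposition 3.3. We first examine the parallelograms near $a=0$, where they collapse to a chord.

**Proposition 4.1.** *All derivatives of $k$ vanish at $t_0$.*

*Proof.* Replace every function by its Taylor series at $(0,t_0)$. Then (3.3)–(3.5) become equalities of formal power series, and $b,\lambda$ do not depend on $t$. For $\rho>0$, these equations keep their form under the substitutions
$$(a,t,k)\mapsto(\rho a,\ t/\rho,\ \rho^2k),\qquad (b,t,k)\mapsto(\rho b,\ \rho t,\ k/\rho^2).$$
So we may assume $b(0)=\lambda(0)=1$.

Put $x=a^2$, $B=b^2$ and $f=bp/a$. By Lemma 3.1(ii), $B,\lambda,f,w$ are series in $x$, and $\lambda=-B_x$. The equations become
$$f_t=2k(Bw)_x,\qquad \lambda w_t=3f+2xf_x+\frac{x\lambda f}{B},\qquad 1-\frac{xf^2}{B}=k\lambda(1-w^2). \tag{4.1}$$
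Expand
$$w=z+w_1x+w_2x^2+\cdots,\qquad f=f_0+f_1x+\cdots,\qquad \lambda=1+\lambda_1x+\lambda_2x^2+\cdots,$$
so that $B=1-x-\frac12\lambda_1x^2-\cdots$. The $\lambda_j$ are constants, and the other coefficients are series in $t-t_0$. Set $F=f_0^2+\lambda_1$.

Compare the coefficients of $1$ and $x$ in the three equations (4.1), and that of $x^2$ in the last one. This gives
$$k(1-z^2)=1,\qquad \dot z=3f_0,\qquad \dot f_0=2k(w_1-z),\qquad F=2kzw_1, \tag{4.2}$$
$$5f_1=\dot w_1+(3\lambda_1-1)f_0,\qquad \dot f_1=4k\big(w_2-w_1-\tfrac12\lambda_1z\big), \tag{4.3}$$
$$\lambda_2=-2f_0f_1+kw_1^2+2kzw_2-f_0^2+\lambda_1F. \tag{4.4}$$

By (4.2), it suffices to prove that $z$ is constant. Suppose it is not. Then $z$ is transcendental over $\mathbf R$ in the field of formal Laurent series, and $f_0\neq0$. In that field (4.2) gives
$$w_1=\frac{F(1-z^2)}{2z},\qquad \dot f_0=\frac Fz-2kz.$$
Since $\dot F=2f_0\dot f_0$, we obtain
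$$3\,\frac{\dot F}{\dot z}=\frac{2F}{z}-\frac{4z}{1-z^2}. \tag{4.5}$$
Differentiating $w_1$ and using (4.3), we find $5f_1=f_0S$, where
$$S=-\frac F2\,(z^{-2}+5)+3\lambda_1-3,\qquad z\dot S=f_0\big((2z^{-2}-5)F+2k(1+5z^2)\big).$$

Now compute the terms of (4.4) modulo the vector space $\mathbf R(z)+\mathbf R(z)F$, using $f_0^2=F-\lambda_1$ and $k\in\mathbf R(z)$:
$$-2f_0f_1\equiv\frac{F^2}{5}(z^{-2}+5),\qquad kw_1^2=\frac{F^2}{4}(z^{-2}-1),$$
$$2kzw_2\equiv\frac{z\dot f_1}{2}=\frac{z\dot f_0S+f_0z\dot S}{10}\equiv\frac{3F^2}{20}(z^{-2}-5).$$
Their sum is $3F^2/(5z^2)$. Hence (4.4) shows that $F^2\in\mathbf R(z)+\mathbf R(z)F$, so $F$ is algebraic over $\mathbf R(z)$.

Embed $\mathbf R(z,F)$, over $\mathbf R(z)$, in the field of complex Puiseux series in $z-1$. The derivation $d/dz$ has a unique extension to an algebraic extension field, so it agrees there with $\dot z^{-1}d/dt$. Thus (4.5) gives
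$$\frac{d}{dz}\big(z^{-2/3}F\big)=-\frac43\,\frac{z^{1/3}}{1-z^2}.$$
The right side contains the term $\frac23(z-1)^{-1}$. The derivative of a Puiseux series has no term in $(z-1)^{-1}$, a contradiction. ∎

We next use the whole range $0<a<1$.

**Proposition 4.2.** *We have $p(a,t_0)=w(a,t_0)=0$ for $0<a<1$.*

*Proof.* Put $U=a^2p$ and $W=b^2w$. Equations (3.3)–(3.5) read
$$U_t\approx\frac{ka^2}{b}\,W_a,\qquad W_t\approx\frac{b^3}{a^2\lambda}\,U_a,\qquad \frac{U^2}{a^4}-k\lambda\,\frac{W^2}{b^4}\approx1-k\lambda. \tag{4.6}$$
Differentiate the last relation in $t$ and insert the first two. Since $\dot k\approx b_t\approx\lambda_t\approx0$, the result is
$$UW_a-WU_a\approx0. \tag{4.7}$$

Suppose the set of $a\in(0,1)$ with $(U,W)(a,t_0)\ne(0,0)$ is nonempty, and let $I=(a_1,a_2)$ be one of its components. Near $I\times\{t_0\}$ write $U=r\cos\varphi$ and $W=r\sin\varphi$, with $r>0$. By (4.7), $\varphi_a\approx0$. So $\varphi_0=\varphi(a,t_0)$ and $\omega=\varphi_t(a,t_0)$ are constant on $I$.

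From now on all functions are evaluated at $t=t_0$. Inserting (4.6) in $r^2\varphi_t=UW_t-WU_t$ gives
$$\omega r=E\,r_a,\qquad E=\frac{b^3}{a^2\lambda}\cos^2\varphi_0-\frac{ka^2}{b}\sin^2\varphi_0. \tag{4.8}$$
The last relation of (4.6) says that $1-k\lambda=r^2\lambda E/(a^2b^3)$. If $E$ vanished on an interval, we would have $k\lambda=1$ and $b^4\cos^2\varphi_0=a^4\sin^2\varphi_0$ there. This is impossible, since $b/a$ is positive and strictly decreasing.

It follows that $r$ is monotone on $I$. Indeed, if $\omega\ne0$ then $r_a$ never vanishes, and if $\omega=0$ then $r_a$ vanishes on a dense set. There are two possibilities.

1. *The function $r$ is nondecreasing.* It does not tend to $0$ at $a_2$, so $a_2=1$. Since $|W|\le b^2\to0$ there, $\sin\varphi_0=0$. Then $r=|U|$ tends to $0$ at $a_1$, by the choice of $I$ if $a_1>0$, and because $U=a^2p$ if $a_1=0$. But (4.8) gives $(\log r)_a=\omega a^2\lambda/b^3$, which is bounded near $a_1$.

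2. *The function $r$ is nonincreasing.* It does not tend to $0$ at $a_1$, so $a_1=0$. Since $U\to0$ there, $\cos\varphi_0=0$. Then $r=|W|$ tends to $0$ at $a_2$. But (4.8) gives $(\log r)_a=-\omega b/(ka^2)$, which is bounded near $a_2$.

Both cases lead to a contradiction. ∎

**Theorem 4.3.** *An oval with infinitely many Poncelet pairs is an ellipse.*

*Proof.* Set $t=t_0$. By Proposition 4.2, the centre $m$ does not depend on $a$, and (3.5) gives $a+kbb_a=0$. Since $b\to0$ as $a\to1$, we get $a^2+kb^2=1$. As $c=0$, the vertices $m\pm ae\pm b\dot e$ lie on one ellipse. They cover all of $\gamma$ except four points. ∎

Together with Proposition 2.5(ii), this gives the following.

**Corollary 4.4.** *If $T_{u,u^*}$ is topologically conjugate to a rotation for infinitely many directions $u$, then $\gamma$ is an ellipse. In particular, Conjecture 2.2 is true.*

**Remark 4.5.** Conjecture 2.2 also holds for smooth strictly convex curves whose curvature is allowed to vanish. In that case $e(t)$ is of class $C^1$, and $m,Y$ are smooth functions of the vector $ae(t)$ for $0<a<1$. The hypothesis gives $c=0$ identically, so $\dot e=Y/[e,Y]$ is $C^1$.

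The derivation of (3.5) uses only first derivatives, and (3.5) now holds as an equality. Further, $p\ne\pm1$, because the tangents at the vertices are not parallel to $\dot e$. Hence $k\neq0$, and $e$ has bounded radius of curvature. This radius is the mean of the radii of $\gamma$ at opposite points, so $\gamma$ has positive curvature and Corollary 4.4 applies.

## 5. Pencils on a Secant or Tangent Line

We now let $P,Q$ move on a line $\ell$ that meets $\gamma$. The map $T_{P,Q}$ then has fixed points, and there is a functional obstruction to a smooth conjugacy. This is the Mather invariant [M], whose relevance is pointed out in [T] following Lyubich. We compute its limit as $Q$ approaches the oval.

**Theorem 5.1.** *Let $\ell$ cross $\gamma$ at two points, and let $J$ be either component of $\ell\setminus\gamma$. If $T_{P,Q}$ is $C^1$-conjugate to a projective transformation for all distinct $P,Q\in J$, then $\gamma$ is an ellipse. If $J$ is the component inside $\gamma$, it suffices to assume this for one $P$ and all $Q$. In particular, Conjecture 2.3 is true.*

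*Proof.* Let $\ell\cap\gamma=\{A,B\}$. Choose coordinates in which $\ell$ is at infinity and the tangents at $A$ and $B$ are $x=0$ and $y=0$. Then $x$ and $y$ are the projections from $A$ and $B$. They are diffeomorphisms $\gamma\to\mathbf{RP}^1$ with
$$x(A)=y(B)=0,\qquad x(B)=y(A)=\infty.$$
We use $x$ as a coordinate on $\gamma$. The product $xy=h(x)$ is smooth and nowhere zero on $\mathbf{RP}^1$, and we may take $h>0$. We must show that $h$ is constant.

The points of $\ell\setminus\gamma$ correspond to the pencils $y+\mu x=\mathrm{const}$. The interior points have $\mu<0$ and the exterior points have $\mu>0$. The point $x'=\sigma_\mu(x)$ satisfies
$$\mu xx'=\Phi(x,x'),\qquad \Phi(x,x')=\frac{xh(x')-x'h(x)}{x-x'}. \tag{5.1}$$
The function $\Phi$ is symmetric and smooth on $\mathbf{RP}^1\times\mathbf{RP}^1$. Near $(\infty,\infty)$ it is the divided difference of $y$ with respect to $1/x$. It satisfies
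$$\Phi(x,0)=h(0),\qquad \Phi(x,\infty)=h(x).$$
For finite nonzero $x,x'$, it is $-xx'$ times the divided difference of $y$ with respect to $x$, so it does not vanish. Hence $\Phi$ is bounded above and below by positive constants.

Fix $\mu\in J$, take $\nu\in J$ with $\kappa=\nu/\mu$ large, and let $T=\sigma_\mu\sigma_\nu$. Through a point $x_0\ne0,\infty$ consider the trajectory
$$x_{2n+1}=\sigma_\nu(x_{2n}),\qquad x_{2n}=\sigma_\mu(x_{2n-1}),\qquad n\in\mathbf Z.$$
By (5.1),
$$\frac{x_{2n+2}}{\kappa\,x_{2n}}=\frac{\Phi(x_{2n+1},x_{2n+2})}{\Phi(x_{2n},x_{2n+1})}. \tag{5.2}$$
Thus $T$ fixes $0$ and $\infty$, $T'(0)=\kappa$, and $x_{2n}$ runs from $0$ to $\infty$.

Normalize the conjugacy $H$ so that it fixes $0$ and $\infty$. Then $H\circ T=\kappa H$. The function $\chi(x)=x/H(x)$ has finite nonzero limits at $0$ and $\infty$, and the left side of (5.2) equals $\chi(x_{2n+2})/\chi(x_{2n})$. Therefore
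$$\prod_{n\in\mathbf Z}\frac{\Phi(x_{2n+1},x_{2n+2})}{\Phi(x_{2n},x_{2n+1})}=\frac{\chi(\infty)}{\chi(0)}, \tag{5.3}$$
which does not depend on $x_0$.

Let $\kappa\to\infty$ with $\mu$ and $x_0$ fixed. By (5.1) and (5.2), both $x_{2n-1}$ and $x_{-2n}$ are $O((C/\kappa)^n)$ for $n\ge1$, with constants independent of $n$ and $\kappa$. Every pair $(x_j,x_{j+1})$ with $j\ne-1$ contains one of these points. Hence
$$\Phi(x_j,x_{j+1})=h(0)+O\big((C/\kappa)^{|j+1|/2}\big),\qquad j\ne-1.$$
The product (5.3) therefore tends to $\Phi(x_{-1},x_0)/h(0)$. So $\Phi(x,\sigma_\mu(x))$ does not depend on $x$, and letting $x\to0$ gives
$$\Phi(x,\sigma_\mu(x))=h(0). \tag{5.4}$$

If (5.4) holds for all $\mu\in J$, let $\mu\to0$. Then $\sigma_\mu(x)\to\infty$, so $h(x)=h(0)$. This proves the first statement.

For the second, rescale $y$ so that the given point $P$ has $\mu=-1$. Let $(x,y)$ and $(x',y')$ be exchanged by $\sigma_P$. Equation (5.4), and the same equation with $A$ and $B$ interchanged, give $xx'=-h(0)$ and $yy'=-h(\infty)$. Since $y-x=y'-x'$,
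$$x+\frac{h(0)}{x}=y+\frac{h(\infty)}{y}.$$
On the branch $x,y>0$, each coordinate takes all positive values. Comparing minima shows that $h(0)=h(\infty)$. Hence $(x-y)(xy-h(0))=0$ on $\gamma\setminus\{A,B\}$. The first factor vanishes at only two points, so $xy=h(0)$. ∎

**Theorem 5.2.** *Let $\ell$ be tangent to $\gamma$. Suppose that for two points $P\in\ell\setminus\gamma$, and all $Q\neq P$ in $\ell\setminus\gamma$, the map $T_{P,Q}$ is $C^2$-conjugate to a projective transformation. Then $\gamma$ is an ellipse.*

*Proof.* Send $\ell$ to infinity, with the point of tangency in the vertical direction. Then $\gamma$ is a graph over the $x$-axis, and near $x=\infty$ the ratio $y/x^2$ is a smooth nonzero function of $1/x$. After a scaling and a shear, $y=x^2+g(x)$ with $g$ smooth on $\mathbf{RP}^1$.

The involution $x'=\sigma_\mu(x)$ defined by the lines of slope $\mu$ satisfies
$$x+x'+G(x,x')=\mu,\qquad G(x,x')=\frac{g(x)-g(x')}{x-x'}.$$
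Since $g$ is Lipschitz in the chordal metric,
$$|G(x,x')|\le C(1+x^2)^{-1/2}(1+x'^2)^{-1/2}. \tag{5.5}$$

Let $\mu$ correspond to one of the two given points. With $T$ and $x_j$ as in the previous proof,
$$x_{2n+2}-x_{2n}-(\mu-\nu)=G(x_{2n},x_{2n+1})-G(x_{2n+1},x_{2n+2}). \tag{5.6}$$
For large $\nu$, the only fixed point of $T$ is $\infty$. Since the conjugacy is $C^2$, we can normalize it by $H(x)=x+o(1)$ as $x\to\pm\infty$. Then $H\circ T=H+\mu-\nu$. The left sides of (5.6) are therefore the increments of $x-H(x)$ along the orbit, and their sum over $\mathbf Z$ is zero.

Fix $x_0$ and let $\nu\to\infty$. For $n\ne0$, both $|x_{2n}|$ and $|x_{2n-1}|$ are at least $|n|\nu/2$. By (5.5), the sum of the right sides of (5.6) is $-G(x_{-1},x_0)+O(1/\nu)$. Thus $G(x,\sigma_\mu(x))=0$, which means that $\sigma_\mu(x)=\mu-x$ and $g(\mu-x)=g(x)$.

This holds for two values of $\mu$, so $g$ is periodic. It has a limit at infinity, and is therefore constant. ∎

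If $\ell$ misses $\gamma$, then $T_{P,Q}$ has no fixed points, and a projective transformation of $\mathbf{RP}^1$ without fixed points is conjugate to a rotation. Corollary 4.4 and the two theorems above thus combine into one statement.

**Corollary 5.3.** *Let $\ell$ be any line of the projective plane, and let $J$ be a component of $\ell\setminus\gamma$. Then $\gamma$ is an ellipse if and only if $T_{P,Q}$ is smoothly conjugate to a projective transformation for all distinct $P,Q\in J$.*

## 6. Applications and Examples

### 6.1. Internal Waves

Let $\Omega$ be the interior of $\gamma$, and let the unit vector $n$ be the direction of gravity. Internal waves in $\Omega$ are governed by the operator
$$\mathcal P_n=\partial_n^2\,\Delta^{-1}\quad\text{on } H^{-1}(\Omega),$$
where $\Delta$ is the Dirichlet Laplacian. It is bounded and self-adjoint, with spectrum $[0,1]$ (see [R, DWZ]). The characteristic lines for the spectral value $\sin^2\theta$ make angles $\pm\theta$ with $n$. Denote their light-like billiard map by $T_\theta$.

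This map is *Morse–Smale* if it has periodic points and all of them are hyperbolic. Its attracting periodic trajectories are then called *wave attractors*. We use the following result, stated here for ovals.

**Theorem 6.1** (Dyatlov, Wang, Zworski [DWZ]). *If $T_\theta$ is Morse–Smale for all $\theta$ in an open interval $I\subset(0,\pi/2)$, then the spectrum of $\mathcal P_n$ is purely absolutely continuous in $\{\sin^2\theta:\theta\in I\}$.*

For an ellipse, $\mathcal P_n$ preserves the polynomials of degree at most $N$ for each $N$, so it has a basis of eigenfunctions for every $n$. This property characterizes ellipses.

**Theorem 6.2.** *Suppose the oval $\gamma$ is not an ellipse. Then for all but finitely many $n$, the map $T_\theta$ is Morse–Smale with rotation number $1/2$ on an open interval of angles $\theta$. For these $n$, the operator $\mathcal P_n$ has nonempty absolutely continuous spectrum, and its eigenfunctions are not complete.*

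*Proof.* Let $\alpha(s,s')$ be the angle of the line through $\gamma(s)$ and $\gamma(s')$, lifted to $\mathbf R^2$ so that $\alpha(s,s)=s$. This function is smooth and symmetric, both its partial derivatives are positive, and $\alpha(s,s'+2\pi)=\alpha(s,s')+\pi$. Solving $\alpha(s,s')=\beta$ for $s'$ gives lifts $\sigma_\beta$ of the involutions, with
$$\partial_s\sigma_\beta<0,\qquad \partial_\beta\sigma_\beta>0,\qquad \sigma_{\beta+\pi}=\sigma_\beta+2\pi.$$

If $\psi$ is the angle of $n$, then $T_\theta=\sigma_{\psi+\theta}\sigma_{\psi-\theta}$. Hence $\partial_\theta T_\theta>0$, $T_0(s)=s$ and $T_{\pi/2}(s)=s+2\pi$. So the equation $T_\theta^2(s)=s+2\pi$ defines a smooth periodic function $\theta=\Theta(s)$ with values in $(0,\pi/2)$.

If $\Theta$ is constant, then $n$ bisects a Poncelet pair. By Theorem 4.3, this happens for finitely many $n$. Otherwise, by Sard's theorem and compactness, the range of $\Theta$ contains an open interval of regular values. For $\theta$ in this interval the rotation number is $1/2$, and the periodic points are the solutions of $\Theta(s)=\theta$. At each of them $\Theta'(s)\ne0$, which is equivalent to $(T_\theta^2)'(s)\ne1$. Now apply Theorem 6.1. ∎

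We do not know whether a non-elliptic oval must have attractors, necessarily of longer period, in the finitely many exceptional directions.

### 6.2. Covariograms

The *covariogram* of a planar convex body $K$ is $g_K(x)=\operatorname{area}(K\cap(K+x))$. Meyer, Reisner and Schmuckenschläger [MRS] proved, in every dimension, that a centrally symmetric body whose covariogram depends only on its own norm is an ellipsoid. For ovals, the symmetry assumption can be removed.

**Corollary 6.3.** *Let $K$ be bounded by an oval. If $g_K$ is constant on each curve $a\,\partial(K-K)$, $0<a<1$, then $K$ is an ellipse.*

*Proof.* We use the known relation between covariograms and inscribed parallelograms (see [AB]). For $x=2ae(t)$, the set $K\cap(K+x)$ is bounded by two arcs with common ends $V_{++}$ and $V_{+-}$. Varying $x$ translates one of these arcs, so $dg_K=\pm2[Y,dx]$. Hence
$$\partial_t\,g_K(2ae(t))=\pm4a[Y,\dot e]=\pm4ac.$$
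The hypothesis gives $c=0$ identically. So every $u,u^*$ is a Poncelet pair, and Theorem 4.3 applies. ∎

Some regularity is needed here, because a triangle also satisfies the hypothesis.

### 6.3. Sharpness

**Example 6.4** (Many Poncelet pairs). The direction of an axis of symmetry and the perpendicular direction form a Poncelet pair. For odd $N\ge3$ and small $\varepsilon\neq0$, the oval with support function $1+\varepsilon\cos Ns$ is not an ellipse and has at least $N$ such pairs. So no fixed finite number of pairs suffices in Theorem 4.3.

**Example 6.5** (Shifts on an elliptic curve). Let $\gamma$ be the oval of a nonsingular real cubic with two components. Take a real inflection point as the zero of the group law. The other component $C_0$ is then a subgroup isomorphic to the circle. For distinct $P,Q\in C_0$, the line $PQ$ misses $\gamma$, and
$$\sigma_P(X)=-P-X,\qquad T_{P,Q}(X)=X+Q-P.$$
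As in [GR], the billiard is a shift on an elliptic curve, and all trajectories close after $2N$ reflections exactly when $N(Q-P)=0$.

This non-elliptic oval has a two-parameter family of maps conjugate to rotations, and a one-parameter family of 4-periodic porisms. Thus Theorem 4.3 and Corollary 5.3 require the centres of the pencils to stay on one line.
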